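\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathcal E}
\newcommand{\R}{\mathcal R}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\ez}{\mathbb E}
\newcommand{\pz}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Best constants in the noncommutative John--Nirenberg theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{noncommutative martingales; $BMO$; best constants; trace inequalities}
\subjclass[2020]{Primary: 46L52; Secondary: 60G46}

\begin{abstract}
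We show that the best constant in the John--Nirenberg theorem of Junge and Musat is $p/\sqrt{2e}+O(\log p)$, and that it exceeds the classical constant for every $p>2$. For traces and with projections as weights, the classical constant is the best one exactly when $p\ge3$. We also find the sharp exponential inequality for traces and the best exponent in the large deviation inequality for arbitrary states.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of John and Nirenberg \cite{JN}, a function of bounded mean oscillation is exponentially integrable, and its $L_p$-norms grow at most linearly in $p$. On an interval, both statements are known with their best constants. Let $x$ be a real function of mean zero on $[0,1]$ whose variance over every subinterval is at most $1$. Slavin and Vasyunin \cite{SV1,SV2} proved the sharp inequalities
\begin{equation}\label{classical}
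\int_0^1e^{\lambda x}\le\frac{e^{-\lambda}}{1-\lambda},\qquad
\|x\|_p\le\gamma_p:=\Big(\frac{\Gamma(p+1)}2\Big)^{1/p},
\end{equation}
for $0<\lambda<1$ and $2\le p<\infty$. Note that $\gamma_p\sim p/e$. The constant $\gamma_p$ is also the best one for classical martingales (see Remark \ref{commutative}, and \cite{Os} for related sharp estimates).

We study the same questions for noncommutative martingales. Let $\N$ be a von Neumann algebra with a normal faithful state $\phi$. A \emph{filtration} is an increasing sequence $(\N_n)_{n\ge0}$ of unital von Neumann subalgebras generating $\N$, with $\phi$-preserving normal conditional expectations $\E_n:\N\to\N_n$. For a martingale $x=(x_n)_{n\ge0}$ in $\N$, put $x_{-1}=0$ and, following \cite{PX,JM},
\begin{align*}
\|x\|_{BMO^c}&=\sup_{n\le m}\big\|\E_n(|x_m-x_{n-1}|^2)\big\|_\infty^{1/2},\\
\|x\|_{BMO_p^c}&=\sup_{n\le m}\ \sup_{a\in L_p(\N_n),\ \|a\|_p\le1}\|(x_m-x_{n-1})a\|_p .
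\end{align*}
The norms $\|x\|_{BMO}$ and $\|x\|_{BMO_p}$ are the maxima of the corresponding column norms of $x$ and $x^*$. The main theorem of Junge and Musat \cite{JM} states that
\[
\|x\|_{BMO}\le\|x\|_{BMO_p}\le cp\,\|x\|_{BMO},\qquad 2<p<\infty,
\]
with an unspecified absolute constant $c$. Let $C_p$ be the least constant such that $\|x\|_{BMO_p}\le C_p\|x\|_{BMO}$ for all algebras, states and filtrations.

For a trace $\phi=\tau$, Hong and Mei \cite{HM} extended the equivalence to all $p>0$, and showed that it persists if $a$ is restricted to multiples of projections. Let $K_p\le C_p$ be the best constant in their form of the inequality,
\begin{equation}\label{fine}
\|(x_m-x_{n-1})f\|_p\le K_p\,\tau(f)^{1/p}\|x\|_{BMO},\qquad f\in\N_n\text{ a projection}.
\end{equation}
Column versions are treated in \cite{HM,HMW}. The upper bounds in \cite{JM,HM} rest on interpolation between $BMO$ and $L_p$ (see \cite{Mu}) and on square function inequalities (see \cite{Ra}). They give the correct order of $C_p$ and $K_p$, and to our knowledge neither constant was known beyond its order. Our main result gives the asymptotic value of $C_p$.

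\begin{theorem}\label{main}
For all $2<p<\infty$,
\begin{equation}\label{mainbounds}
(e^4p^2)^{-1/p}\,\frac{p}{\sqrt{2e}}\ \le\ C_p\ \le\ p^{1/p}\,\frac{p+7}{\sqrt{2e}} .
\end{equation}
In particular, $C_p=p/\sqrt{2e}+O(\log p)$. Moreover, $C_p>\gamma_p$ for every $p>2$. Both lower bounds hold already for traces.
\end{theorem}

Thus the classical slope $1/e=0.3678\ldots$ is replaced by $1/\sqrt{2e}=0.4288\ldots$. The change of slope is due to the weight $a$, as the next theorem shows.

\begin{theorem}\label{projections}
If $3\le p<\infty$, then $K_p=\gamma_p$. If $2<p<3$, then $\gamma_p<K_p\le3^{1-2/p}$.
\end{theorem}

The exponential inequality in \eqref{classical} survives unchanged, even in the presence of an initial term which does not commute with $x$.

\begin{theorem}\label{exponential}
Let $\phi=\tau$ be a trace, and let $x$ be a self-adjoint martingale with $x_0=0$ and $\|x\|_{BMO}\le1$, identified with its limit in $L_2(\N)$. Then, for all $0<\lambda<1$ and $h=h^*\in\N_0$,
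\[
\tau(e^{h+\lambda x})\le\frac{e^{-\lambda}}{1-\lambda}\,\tau(e^h).
\]
The constant is the best possible for each $\lambda$.
\end{theorem}

Junge and Musat also proved a large deviation inequality for states, with a bound $c_2e^{-c_1t}$ for some absolute constants $c_1,c_2>0$. The best exponent is the classical one, $c_1=1$.

\begin{theorem}\label{deviation}
Let $\phi$ be any normal faithful state and let $\|x\|_{BMO}\le1$. For every $t>0$ there is a projection $f\in\N$ with
\[
\sup_m\|(x_m-x_0)f\|_\infty\le t\qquad\text{and}\qquad\phi(1-f)\le4e^5e^{-t}.
\]
No bound $c_2e^{-c_1t}$ with absolute constants $c_1>1$ and $c_2$ is valid.
\end{theorem}

All the upper bounds come from one inequality for cubes, Proposition \ref{cubic}. Its proof uses an operator version of Lindley's recursion \cite{Li}, the discrete form of Skorokhod reflection. The recursion takes the place of stopping times, a role played by Cuculescu's projections \cite{Cu} in the good-$\lambda$ method of Jiao, Os\c{e}kowski and Wu \cite{JOW}. The weight $a$ is brought in by two devices from spectral theory, a virial identity and a Birman--Schwinger count of eigenvalues.

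Section 2 fixes notation and recalls Haagerup's reduction to traces. In section 3 we prove the cubic inequality and its weighted consequence. Section 4 contains the examples behind the lower bounds, and the four theorems are deduced in section 5.

\section{Preliminaries}

We write $d_n=x_n-x_{n-1}$. By orthogonality of martingale differences,
\begin{equation}\label{orth}
\E_n(|x_m-x_{n-1}|^2)=\E_n\Big(\sum_{k=n}^m|d_k|^2\Big).
\end{equation}
It follows that $x-x_0$, and $xf$ for a projection $f\in\N_0$, have $BMO$ norm at most $\|x\|_{BMO}$. We identify an element of $\N_m$ with the finite martingale it generates. We call $x$ \emph{normalized} if $x\in\N_m$ for some $m$, $x_0=0$ and $\|x\|_{BMO}\le1$.

\begin{rem}\label{normalize}
To bound $C_p$ or $K_p$ from above, it suffices to estimate $\|xa\|_p$ for normalized $x$ and weights $a\in L_p(\N_0)$. Indeed, let $\|x\|_{BMO}\le1$ and $n\le m$. Give $\mathbb C^2$ the uniform state, and filter $\N\otimes\mathbb C^2$ by
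\[
\N_n\otimes1\subset\N_n\otimes\mathbb C^2\subset\N_{n+1}\otimes\mathbb C^2\subset\cdots .
\]
By \eqref{orth}, the element $(x_m-x_{n-1})\otimes(1,-1)$ is normalized. Its modulus is $|x_m-x_{n-1}|\otimes1$.
\end{rem}

For self-adjoint $y$ we denote by $y_+$ and $y_-$ its positive and negative parts, and $y_+^k$ means $(y_+)^k$. Traces $\tau$ are normal, faithful and finite. We do not require $\tau(1)=1$, since the definitions of $C_p$ and $K_p$ are unaffected by scaling.

\begin{fact}\label{facts}
Let $y,z\in\N$ be self-adjoint and let $\tau$ be a trace.
\begin{enumerate}
\item[1)] If $F\in C^1(\mathbb R)$, then $\frac d{dt}\tau(F(y+tz))=\tau(F'(y+tz)z)$.
\item[2)] If $b\in\N$ is invertible, then $\tau(1_{(0,\infty)}(b^*yb))=\tau(1_{(0,\infty)}(y))$.
\end{enumerate}
\end{fact}

\begin{proof}
The first formula holds for polynomials and follows in general by approximation. For the second, which is Sylvester's law of inertia, let $f=1_{(0,\infty)}(b^*yb)$. The range of $bf$ is closed, its projection $f'$ is equivalent to $f$, and the quadratic form of $y$ is strictly positive on its nonzero vectors. Hence $f'\wedge1_{(-\infty,0]}(y)=0$, and $\tau(f)\le\tau(1_{(0,\infty)}(y))$. The reverse inequality follows by symmetry.
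\end{proof}

For a state $\phi$, $L_p(\N)$ denotes Haagerup's space, $\tr$ the canonical functional on $L_1(\N)$, and $D\in L_1(\N)$ the density of $\phi$. We use the following standard properties (see \cite[Section 1]{HJX} and \cite{Ju}), where $1\le p<\infty$. The space $L_p(\N_n)$ is the closure of $\N_nD^{1/p}$ in $L_p(\N)$. If a bounded sequence $y_j\in\N$ converges strongly to $y$, then $y_jD^{1/p}\to yD^{1/p}$ in norm. If $\phi=\tau(\rho\,\cdot)$ for a trace $\tau$, then Haagerup's spaces are isometric to the tracial ones, compatibly with products, adjoints and order, and $D$ corresponds to $\rho$. Finally, if a positive normal functional $\psi$ has density $D_\psi$, then the functionals $0\le\omega\le\psi$ are exactly those with densities $D_\psi^{1/2}zD_\psi^{1/2}$, where $z\in\N$ and $0\le z\le1$.

We need Haagerup's reduction theorem in the following form.

\begin{theorem}[Haagerup--Junge--Xu \cite{HJX}]\label{reduction}
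There are a von Neumann algebra $\R\supset\N$, a normal faithful conditional expectation $\Phi:\R\to\N$, a filtration $(\widehat\N_n)$ of $\R$ for the state $\widehat\phi=\phi\circ\Phi$ whose expectations $\widehat\E_n$ extend $\E_n$, and $\widehat\phi$-preserving conditional expectations $\Phi_j$ onto subalgebras $\R_j\subset\R$, such that:
\begin{enumerate}
\item[1)] $\Phi_j(y)\to y$ $\sigma$-strongly for every $y\in\R$;
\item[2)] $\Phi_j\widehat\E_n=\widehat\E_n\Phi_j$ for all $j,n$;
\item[3)] $\R_j$ has a trace $\tau_j$ preserved by all $\widehat\E_n$, and $\widehat\phi=\tau_j(\rho_j\,\cdot)$ on $\R_j$ for a positive invertible $\rho_j\in\R_j\cap\widehat\N_0$.
\end{enumerate}
\end{theorem}

The compatibility with the filtration can be read from the construction in \cite[Section 2]{HJX}. The algebras $\R$ and $\widehat\N_n$ are the crossed products of $\N$ and $\N_n$ by the modular action of the dyadic rationals. The element $\rho_j$ is a function of one of the implementing unitaries, so it belongs to $\widehat\N_0$. The algebra $\R_j$ is the centralizer of $\widehat\phi(\rho_j^{-1}\,\cdot)$, and $\Phi_j$ averages the modular group of this functional over a period. Each $\widehat\E_n$ preserves the functional, hence commutes with its modular group and with $\Phi_j$.

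By 2) and the Kadison--Schwarz inequality, if $x\in\N$ is normalized, then so is $\Phi_j(x)$ for the filtration $(\R_j\cap\widehat\N_n)_n$ of $\R_j$.

\section{Trace inequalities}

We begin with the inequality for cubes.

\begin{prop}\label{cubic}
Let $\phi=\tau$ be a trace, $x=x^*$ normalized and $h=h^*\in\N_0$. Then
\begin{equation}\label{key}
\tau\big((h+x)_+^3\big)\le3\,\tau\big((h+x)_+^2\big)+\tau\big((h-1)_+^3\big).
\end{equation}
\end{prop}

\begin{proof}
Let $x\in\N_m$ and $y_n=h-1+x_n$. Put $\delta_0=(y_0)_+$, $w_0=(y_0)_-$ and, for $n\ge1$,
\[
w_n=(w_{n-1}-d_n)_+,\qquad\delta_n=(w_{n-1}-d_n)_- .
\]
These are positive elements of $\N_n$. Since $w_n-\delta_n=w_{n-1}-d_n$, induction gives
\[
u_n:=\delta_0+\dots+\delta_n=y_n+w_n .
\]
Let $S_n=\tau(y_n^3+w_n^3)$, so that $S_0=\tau((h-1)_+^3)$. We have $y_n^3=(y_{n-1}+d_n)^3$ and $w_n^3=(w_{n-1}-d_n)^3+\delta_n^3$. Expand both cubes under the trace. The terms linear in $d_n$ vanish because $\E_{n-1}(d_n)=0$, and the terms $\pm\tau(d_n^3)$ cancel. Therefore
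\[
S_n-S_{n-1}=3\tau(u_{n-1}d_n^2)+\tau(\delta_n^3).
\]
As $w_{n-1}\ge0$, the Cauchy--Schwarz inequality gives
\[
\tau(\delta_n^3)=\tau\big(\delta_n^2(d_n-w_{n-1})\big)\le\tau(\delta_n^2d_n)
\le\tau(\delta_n^3)^{1/2}\,\tau(\delta_nd_n^2)^{1/2}.
\]
Thus $\tau(\delta_n^3)\le\tau(\delta_nd_n^2)$, and so $S_n-S_{n-1}\le3\tau(u_nd_n^2)$. Sum over $n$, recalling that $d_0=0$. By \eqref{orth},
\begin{equation}\label{summed}
S_m-S_0\le3\sum_{k=0}^m\tau\Big(\delta_k\,\E_k\Big(\sum_{n=k}^md_n^2\Big)\Big)\le3\tau(u_m).
\end{equation}

Now drop the index $m$ from $y_m,w_m,u_m$, and define $b=\max(1,-y)$ by functional calculus. Young's inequality gives $3\tau(b^2w)\le\tau(w^3)+2\tau(b^3)$. Since $w=u-y$, $u\ge0$ and $b^2\ge1$, we obtain
\[
\tau(w^3)\ge3\tau(u)-\tau(3b^2y+2b^3).
\]
Together with \eqref{summed}, this yields $\tau(y^3-3b^2y-2b^3)\le S_0$. That is \eqref{key}, because
\[
y^3-3b^2y-2b^3=(y+b)^2(y-2b)=(y+1)_+^3-3(y+1)_+^2 .\qedhere
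\]
\end{proof}

The next estimate holds for arbitrary states. We shall use it with $s=0$ for Theorem \ref{main} and with $p=2$ for Theorem \ref{deviation}.

\begin{theorem}\label{weighted}
Let $2\le p<\infty$, $q=p/2$, $s\ge0$ and $B=p+8+s$. If $x$ is normalized and $a\in L_p(\N_0)$, then
\begin{equation}\label{weightedineq}
\big\|\big(a^*(x^*x-sB)a\big)_+\big\|_q^q\le p\,e^{-s}\Big(\frac{(p+6)B}{2e}\Big)^q\|a\|_p^p .
\end{equation}
\end{theorem}

\begin{proof}
For self-adjoint $z\in L_q(\N)$, the norm $\|z_+\|_q$ is the supremum of $\tr(zy)$ over the positive part of the unit ball of the dual space. Hence it is a continuous function of $z$.

Assume first that $\phi=\tau$ is a trace. By polar decomposition and approximation, we may take $a\in\N_0$ positive and invertible, with $\tau(a^p)=1$. We work in $M_2(\N)$, with the filtration $(M_2(\N_n))$ and the trace $\Tr[y_{ij}]=\tau(y_{11}+y_{22})$. The element
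\begin{equation}\label{dilation}
X=\begin{pmatrix}0&x\\x^*&0\end{pmatrix}
\end{equation}
is self-adjoint and normalized. Set $r=q+3$ and $\alpha=q+4$. For $\beta\le\alpha$ and $\mu\ge0$, define
\[
Y(\beta,\mu)=\begin{pmatrix}\beta-2\alpha&x\\x^*&\beta-\mu a^{-2}\end{pmatrix},\qquad
G(\beta,\mu)=\Tr\big(Y(\beta,\mu)_+^3\big),
\]
and
\[
J(\beta)=\int_0^\infty G(\beta,\mu)\,q\mu^{q-1}\,d\mu .
\]
If $\mu a^{-2}\ge\alpha+x^*x/\alpha$, then $Y(\beta,\mu)\le Y(\alpha,\mu)\le0$. So $G$ vanishes for large $\mu$, uniformly in $\beta$. By Fact \ref{facts}, $G$ and $J$ are $C^1$, and $\partial_\beta G=3\Tr(Y_+^2)$. Proposition \ref{cubic}, applied to $X$ and the diagonal part of $Y$, gives
\[
G\le\partial_\beta G+\tau\big((\beta-1-\mu a^{-2})_+^3\big).
\]
We integrate in $\mu$ and evaluate the resulting beta integral:
\begin{equation}\label{ode}
J(\beta)\le J'(\beta)+\kappa\,(\beta-1)_+^r,\qquad\kappa=\frac6{(q+1)(q+2)(q+3)} .
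\end{equation}

A boundary estimate at $\beta=\alpha$ comes from the fact that $X$ anticommutes with $\Sigma=\diag(-1,1)$. For $Y=Y(\alpha,\mu)$ and $P=\diag(0,a^{-2})$, we have $\frac12(\Sigma Y+Y\Sigma)=\alpha-\mu P$. Multiply by $Y_+^2$ and take the trace, to get
\[
\alpha\Tr(Y_+^2)-\mu\Tr(Y_+^2P)=\Tr(\Sigma Y_+^3)\le\Tr(Y_+^3).
\]
This says that $\alpha\,\partial_\beta G+\mu\,\partial_\mu G\le3G$ at $\beta=\alpha$. An integration by parts in $\mu$ gives $\alpha J'(\alpha)\le(q+3)J(\alpha)=(\alpha-1)J(\alpha)$. Inserting this in \eqref{ode}, we find
\[
J(\alpha)\le\alpha\kappa r^r .
\]
The function $e^{-t}(t-1)^r$ increases on $[1,\alpha]$. Hence \eqref{ode} implies, for all $\beta\le\alpha$,
\begin{equation}\label{Jbound}
e^{-\beta}J(\beta)\le e^{-\alpha}J(\alpha)+\kappa\int_1^\alpha e^{-t}(t-1)^r\,dt
\le\kappa(2q+7)\,r^re^{-\alpha}.
\end{equation}

Let $z=a(x^*x-sB)a$. The operator
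\[
Y(3-s,\mu)-3=\begin{pmatrix}-B&x\\x^*&-s-\mu a^{-2}\end{pmatrix}
\]
is congruent, by Gaussian elimination, to $\diag(-B,\,x^*x/B-s-\mu a^{-2})$, and therefore to $\diag(-B,\,z/B-\mu)$. By Chebyshev's inequality and Fact \ref{facts},
\[
G(3-s,\mu)\ge27\,\tau\big(1_{(B\mu,\infty)}(z)\big).
\]
Integration gives $J(3-s)\ge27B^{-q}\tau(z_+^q)$. By \eqref{Jbound},
\[
\tau(z_+^q)\le\frac{2(2q+7)}{9e}\cdot\frac{(q+3)^2}{(q+1)(q+2)}\cdot e^{-s}\Big(\frac{(q+3)B}e\Big)^q .
\]
Since $q\ge1$, the first factor is at most $p/e$ and the second is at most $8/3<e$. This proves \eqref{weightedineq} for traces.

For a general state we may assume that $a=bD^{1/p}$ with $b\in\N_0$. In the setting of Theorem \ref{reduction}, view $L_p(\N)$ and $L_p(\R_j)$ as subspaces of $L_p(\R)$, so that $D$ is also the density of $\widehat\phi$. Apply the tracial case in $(\R_j,\tau_j)$ to $\Phi_j(x)$ and the weight $\Phi_j(b)\rho_j^{1/p}\in\R_j\cap\widehat\N_0$. In terms of Haagerup's spaces, the result is \eqref{weightedineq} for $\Phi_j(x)$ and $\Phi_j(b)D^{1/p}$. As $j\to\infty$, we have $\Phi_j(b)D^{1/p}\to a$ and $\Phi_j(x)\Phi_j(b)D^{1/p}\to xa$ in $L_p(\R)$. The inequality passes to the limit.
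\end{proof}

\section{Examples}

In this section $T$ is a random variable with $\pz(T\ge t)=e^{-t}$ for $t\ge0$. Given a mesh $\eta>0$, let $\F_n$ be the $\sigma$-algebra generated by $\min(T,n\eta)$.

\begin{lemma}\label{model}
Let $U$ be a $1$-Lipschitz map from $[0,\infty)$ to a Euclidean space. Put $g=U(T)-U'(T)$ and $g_n=\ez(g\,|\,\F_n)$. Then, for $t\ge0$ and $n\ge1$,
\begin{gather}
\ez(g\,|\,T\ge t)=U(t),\qquad\ez\big(|g-U(t)|^2\,\big|\,T\ge t\big)\le1,\label{meanvar}\\
\ez\big(|g-g_{n-1}|^2\,\big|\,\F_n\big)\le(1+\eta)^2.\label{mesh}
\end{gather}
\end{lemma}

\begin{proof}
For $V(s)=U(t+s)-U(t)$, integration by parts gives
\[
\int_0^\infty(V-V')e^{-s}\,ds=0,\qquad
\int_0^\infty|V-V'|^2e^{-s}\,ds=\int_0^\infty|V'|^2e^{-s}\,ds\le1 .
\]
This is \eqref{meanvar}. The left side of \eqref{mesh} vanishes if $T<(n-1)\eta$. It equals $|U(T)-U'(T)-U((n-1)\eta)|^2\le(1+\eta)^2$ if $(n-1)\eta\le T<n\eta$. By \eqref{meanvar}, it is at most $1+\eta^2$ if $T\ge n\eta$.
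\end{proof}

The lemma applies to $g=F(T)$ for any $1$-Lipschitz function $F$, with $U(t)=\ez F(t+T)$. In particular, $\|T-1\|_{BMO}\le1+\eta$. For $0<c\le1$, let $\ell_c(t)=(t+\log c)_+$, so that $\ez\,\ell_c(T)^p=c\,\Gamma(p+1)$. The function $\ell=\ell_{1/2}$ satisfies $\ez\,\ell(T)^2=1$, which accounts for the term $n=0$ in the $BMO$ norm. Thus
\begin{equation}\label{scalar}
\|\ell(T)\|_{BMO}\le1+\eta,\qquad\|\ell(T)\|_p=\gamma_p .
\end{equation}
These are martingale forms of the logarithmic extremal functions of \cite{SV1,SV2}.

Our first noncommutative example is a row whose entries become available one after another.

\begin{prop}\label{lower}
For $2<p<\infty$ we have $C_p^p\ge e^{-4}p^{-2}(p/\sqrt{2e})^p$.
\end{prop}

\begin{proof}
Let $M=\lceil\frac p2\log p\rceil$, so that $M+1\le p^2$. Consider the bounded functions of $T$ with values in the matrices indexed by $\{*,0,1,\dots,M\}$, and let $\tau$ be the expectation of the matrix trace. Put $f_j=1_{\{T\ge j\}}e_{jj}$, and let $\N$ be the corner of this algebra defined by the projection $e_{**}+\sum_{j=0}^Mf_j$.

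Let $I_n=\{*\}\cup\{j:0\le j\le\min(n\eta,M)\}$. Define $\N_n$ as the span of the $\F_n$-measurable elements of $\N$ supported in $I_n\times I_n$ and of the projections $f_j$, $j\notin I_n$. These algebras form a filtration. The expectation $\E_n$ applies $\ez(\,\cdot\,|\,\F_n)$ to the entries in $I_n\times I_n$. It replaces the $(j,j)$ entry, for $j\notin I_n$, by its average over $\{T\ge j\}$, and it deletes all other entries.

For $0\le j\le M$, put
\[
r_j=e^{2(j-M)/p},\qquad v_0=r_0,\qquad v_j=(r_j^2-r_{j-1}^2)^{1/2}\quad(j\ge1).
\]
Define a curve of unit speed in $\mathbb R^{M+1}$ by $U(0)=0$ and
\[
U'(t)=r_k^{-1}(v_0,\dots,v_k,0,\dots,0),\qquad k=\min(\lfloor t\rfloor,M).
\]
Let $g=(g^0,\dots,g^M)$ be given by Lemma \ref{model}. The $j$-th coordinate of $U$ vanishes on $[0,j]$. Hence $g^j=0$ on $\{T<j\}$, and $g^j_n=0$ if $n\eta\le j$. It follows that
\[
x=\sum_{j=0}^Mg^je_{*j}\in L_p(\N),\qquad x_n=\sum_{j=0}^Mg_n^je_{*j},\qquad x_0=0 .
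\]
Let $y=x-x_{n-1}$. By Lemma \ref{model}, $\E_n(yy^*)\le(1+\eta)^2$. The $I_n\times I_n$ block of $\E_n(y^*y)$ is a positive matrix whose trace is at most $(1+\eta)^2$. For $j\notin I_n$, the coefficient of $f_j$ in $\E_n(y^*y)$ is $\ez((g^j)^2\,|\,T\ge j)\le1$. So $\|x\|_{BMO}\le1+\eta$.

Take $a=\sum_jr_j^{1/2}f_j\in\N_0$. Then
\[
\|a\|_p^p=(M+1)e^{-M},\qquad\|xa\|_p^p=\ez\Big(\sum_jr_j(g^j)^2\Big)^{p/2}.
\]
We have $r_0\le1/p$, and comparison with an integral gives $\frac{p-1}2\le\sum_jr_j\le\frac p2+1$. Since $v_j^2\le\frac4pr_j^2$ for $j\ge1$,
\[
\sum_j\frac{v_j^2}{r_j}\le2+\frac5p .
\]
On the other hand, if $T\ge M+\frac{p+5}2$, then
\[
\sum_jv_jg^j=\sum_{j<M}r_j+(T-M)-1\ge p .
\]
By the Cauchy--Schwarz inequality, $\sum_jr_j(g^j)^2\ge p^2/(2+5/p)$ on this event. Therefore
\[
\|xa\|_p^p\ge e^{-M-(p+5)/2}\,p^p\Big(2+\frac5p\Big)^{-p/2}\ge e^{-M-15/4}\Big(\frac p{\sqrt{2e}}\Big)^p .
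\]
Divide by $\|a\|_p^p$ and let $\eta\to0$.
\end{proof}

The other two examples modify a direct sum of scalar extremal functions. Let $T_1,T_2$ be copies of $T$ and let $\sigma$ be a symmetric sign, all three independent. Let $\eta=(\log2)/N$ for an integer $N\ge1$, and let $L$ be a positive integer multiple of $\log2$. We define a filtration $(\G_n)$, with $\G_0$ trivial, in four stages:
\begin{enumerate}
\item[1)] reveal $\min(T_2,t)$ for $t=\eta,2\eta,\dots,\log2$, one value of $t$ at each step;
\item[2)] reveal $\min(T_1,t)$ for $t=\eta,2\eta,\dots,L+\log2$, and let $k$ be the time at which this stage ends;
\item[3)] reveal $\sigma$ at time $k+1$;
\item[4)] at each later step, advance both truncation levels by $\eta$.
\end{enumerate}
Let $\N_n=L_\infty(\G_n)\otimes M_2$, again with the expectation of the matrix trace as $\tau$, and put
\[
x=\diag\big(\ell(T_1),\ell(T_2)\big).
\]
Then $\|x\|_{BMO}\le1+\eta$. Indeed, for $n\ge1$ we use \eqref{mesh} for an entry whose level advances at step $n$, and \eqref{meanvar} for one whose level does not. If $x'$ satisfies $\E_k(x')=x_k$, then for $n\le k$,
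\begin{equation}\label{surgery}
\E_n(|x'-x'_{n-1}|^2)=\E_n(|x-x_{n-1}|^2)+\E_n\big(|x'-x_k|^2-|x-x_k|^2\big),
\end{equation}
and the same identity holds for the adjoints.

\begin{prop}\label{small}
If $2<p<3$, then $K_p>\gamma_p$.
\end{prop}

\begin{proof}
Take $L=\log2$ and $A=\{T_1\ge2\log2,\ T_2\ge\log2\}\in\G_k$. On $A$ we have $\E_k(|x-x_k|^2)=1$ and $x_k=\diag(t_1,t_2)$, where $t_1=1+\log2$ and $t_2=1$. For $0<\eps<1$, let
\[
\zeta=\ell_{1-\eps}(T_1-2\log2)-(1-\eps).
\]
Given $A$, this variable has mean $0$ and variance $1-\eps^2$. Set $x'=x$ off $A$, and
\[
x'=\begin{pmatrix}t_1+\zeta&\eps\sigma\\\eps\sigma&t_2+\zeta\end{pmatrix}\quad\text{on }A .
\]
Then $x'$ is self-adjoint, $\E_k(x')=x_k$, and $\E_{k+1}(|x'-x_k|^2)=1$ on $A$. So the last term of \eqref{surgery} vanishes. Lemma \ref{model} covers the times after $k+1$, and we conclude that $\|x'\|_{BMO}\le1+\eta$.

The $C^2$ function $F(t)=\ez|t-1+T|^p$ satisfies $F(t)-F'(t)=|t-1|^p$. Hence, locally uniformly in $t$,
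\begin{align*}
\ez(|t+\zeta|^p\,|\,A)&=\eps|t+\eps-1|^p+(1-\eps)F(t+\eps)\\
&=F(t+\eps)-\eps F'(t+\eps)=F(t)-\tfrac12\eps^2F''(t)+o(\eps^2).
\end{align*}
On $A$, the eigenvalues of $x'-\zeta$ are $t_1+\theta$ and $t_2-\theta$, with $\theta=\eps^2/(t_1-t_2)+O(\eps^4)$. Therefore
\[
\|x'\|_p^p-\|x\|_p^p=\pz(A)\,\eps^2\Big(\frac{F'(t_1)-F'(t_2)}{t_1-t_2}-\frac{F''(t_1)+F''(t_2)}2\Big)+o(\eps^2).
\]
For $2<p<3$, the function $F''(t)=p(p-1)\ez(t-1+T)^{p-2}$ is strictly concave on $[1,\infty)$, so the expression in parentheses is positive. Thus, for some fixed $\eps$, we have $\|x'\|_p^p>\|x\|_p^p=\gamma_p^p\,\tau(1)$. These norms do not depend on $\eta$. Take $n=0$ and $f=1$ in \eqref{fine}, and let $m\to\infty$ and then $\eta\to0$.
\end{proof}

\begin{prop}\label{strict}
If $2<p<\infty$, then $C_p>\gamma_p$.
\end{prop}

\begin{proof}
Take $A=\{T_1\ge L+\log2,\ T_2<\log2\}\in\G_k$, and put $t=L+1$ and $\delta=e^{-L}/2$. Then $\pz(A)=\delta/2$. On $A$ we have $x_k=te_{11}$ and $\E_k(|x-x_k|^2)=e_{11}$. Set $x'=x$ off $A$, and $x'=te_{11}+\sigma e_{12}$ on $A$.

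The last term of \eqref{surgery} equals $\pz(A\,|\,\G_n)(e_{22}-e_{11})$, and its analogue for the adjoints is zero. If $n\le N$, then $\pz(A\,|\,\G_n)\le\delta$. If $N<n\le k$, then $\pz(A\,|\,\G_n)$ is supported in $\{T_2<\log2\}$, where the $(2,2)$ entry of the diagonal matrix $\E_n(|x-x_{n-1}|^2)$ vanishes. After time $k$, the only increment of $x'$ on $A$ is $\sigma e_{12}$. Hence
\[
\|x'\|_{BMO}^2\le(1+\eta)^2+\delta .
\]
For $a=\diag(1,\sqrt p)\in\N_0$ we have $\|x'a\|_p^p=\gamma_p^p\|a\|_p^p+\frac\delta2R(t)$, where
\[
R(t)=(t^2+p)^{p/2}-\ez(t+T-1)^p=\frac p2\,t^{p-2}+O(t^{p-3})\qquad(t\to\infty).
\]
If $C_p\le\gamma_p$, then letting $\eta\to0$ gives $\frac\delta2R(t)\le\gamma_p^p\|a\|_p^p((1+\delta)^{p/2}-1)$. This forces $R(t)$ to stay bounded as $L\to\infty$, a contradiction.
\end{proof}

\section{Main results}

\begin{proof}[Proof of Theorem \ref{main}]
For normalized $x$ and $a\in L_p(\N_0)$, Theorem \ref{weighted} with $s=0$ gives
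\[
\|xa\|_p\le p^{1/p}\Big(\frac{(p+6)(p+8)}{2e}\Big)^{1/2}\|a\|_p .
\]
By Remark \ref{normalize}, this proves the upper bound in \eqref{mainbounds}. The lower bounds are Propositions \ref{lower} and \ref{strict}, whose examples are tracial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{projections}]
Let $x$ be normalized, and put $F(s)=\tau((|x|-s)_+^3)$ for $s\ge0$. The element $X$ in \eqref{dilation} satisfies $\Tr((X-s)_+^k)=\tau((|x|-s)_+^k)$ for $k=2,3$. So Proposition \ref{cubic}, with $h=-s$, says that $F(s)\le-F'(s)$. Therefore
\[
F(s)\le e^{-s}F(0)\le3e^{-s}\|x\|_2^2 .
\]
In particular, $\|x\|_3^3\le3\|x\|_2^2=\gamma_3^3\|x\|_2^2$. For $p>3$ we obtain
\[
\|x\|_p^p=\frac{\Gamma(p+1)}{6\,\Gamma(p-3)}\int_0^\infty F(s)s^{p-4}\,ds\le\gamma_p^p\,\|x\|_2^2 .
\]
For $2<p<3$, H\"older's inequality gives $\|x\|_p^p\le3^{p-2}\|x\|_2^2$. If $f\in\N_0$ is a projection, then $xf$ is normalized and $\|xf\|_2^2\le\tau(f)$. Apply these estimates to $xf$ and use Remark \ref{normalize} to get the upper bounds for $K_p$. The lower bounds follow from \eqref{scalar} and Proposition \ref{small}.
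\end{proof}

\begin{rem}\label{commutative}
For commutative algebras, squares can be used in place of cubes, and the constant is $\gamma_p$ for all $p>2$. Let $x$ be normalized, $s\ge0$, and let $\nu$ be the first $n$ with $|x_n|>s+1$. On $\{\nu=n\}$ choose a point $z$ of the segment $[x_{n-1},x_n]$ with $|z|=s+1$. On this event,
\[
\E_n\big((|x|-s-1)^2\big)\le\E_n(|x-z|^2)\le\E_n(|x-x_{n-1}|^2)\le1 .
\]
So $y=|x|-s$ satisfies $\ez(1_{\{\nu<\infty\}}(y^2-2y))\le0$. As $y\le1$ on $\{\nu=\infty\}$, it follows that $\ez y_+^2\le2\ez y_+$. Hence $\ez(|x|-s)_+^2\le e^{-s}\|x\|_2^2$, and integration against $s^{p-3}$ gives $\|x\|_p^p\le\gamma_p^p\|x\|_2^2$. In the commutative case the $BMO_p$ norm is determined by projections, so the best constant is $\gamma_p$ for general weights as well.
\end{rem}

\begin{proof}[Proof of Theorem \ref{exponential}]
For real $y$ we have
\[
\frac{\lambda^4}6\int_{\mathbb R}(y-s)_+^3e^{\lambda s}\,ds=e^{\lambda y},\qquad
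\frac{\lambda^4}6\int_{\mathbb R}3(y-s)_+^2e^{\lambda s}\,ds=\lambda e^{\lambda y}.
\]
Apply \eqref{key} to $x_m$ and $h/\lambda-s$, and integrate against $\frac16\lambda^4e^{\lambda s}\,ds$. The result is
\[
(1-\lambda)\,\tau(e^{h+\lambda x_m})\le e^{-\lambda}\,\tau(e^h).
\]
Since $x_m\to x$ in $L_2(\N)$, the spectral distributions of $h+\lambda x_m$ converge weakly to that of $h+\lambda x$. The inequality follows from Fatou's lemma. For sharpness, take $h=0$ and $x=(T-1)/(1+\eta)$, and let $\eta\to0$.
\end{proof}

\begin{rem}
Theorem \ref{exponential} has a form which needs no trace. Let $S(\psi\|\phi)$ be Araki's relative entropy \cite{OP}. If $x=x^*$ is normalized, then every normal state $\psi$ satisfies
\[
\lambda\psi(x)\le S(\psi\|\phi)+\log\frac{e^{-\lambda}}{1-\lambda},\qquad0<\lambda<1 .
\]
Indeed, in the setting of Theorem \ref{reduction}, composing both states with $\Phi|_{\R_j}$ does not increase relative entropy. So the Gibbs variational inequality in $(\R_j,\tau_j)$ gives
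\[
\lambda\,\psi(\Phi\Phi_j(x))-S(\psi\|\phi)\le\log\tau_j\big(e^{\log\rho_j+\lambda\Phi_j(x)}\big).
\]
Now use Theorem \ref{exponential} and $\tau_j(\rho_j)=1$, and let $j\to\infty$.
\end{rem}

In the last proof we follow Cuculescu's construction \cite{Cu}. The absence of a trace is handled by optimizing over positive functionals, an idea from Goldstein's maximal ergodic lemma \cite{Go}.

\begin{proof}[Proof of Theorem \ref{deviation}]
We may assume $x_0=0$. For $t<6$ take $f=0$. Let $t\ge6$, and put $b_n=x_n^*x_n-t^2$. Starting from $\psi_0=\phi$, choose $\psi_n$ to minimize $\psi(b_n)$ over the weak$^*$-compact set
\[
\mathcal K_n=\{\psi\in\N^*:\ 0\le\psi\le\psi_{n-1},\ \psi=\psi\circ\E_n\}.
\]
The functionals $\psi_n$ are dominated by $\phi$, hence normal. Their supports $f_n$ decrease to a projection $f$.

Let $n\ge1$. If $0\le\omega\le\psi_n$, then $\psi_n-\omega\circ\E_n\in\mathcal K_n$, so $\omega(b_n)\le0$ by minimality. Thus $D_n^{1/2}b_nD_n^{1/2}\le0$, where $D_n$ is the density of $\psi_n$. Since $D_n^{1/2}\N$ is dense in $f_nL_2(\N)$, we get $f_nb_nf_n\le0$. Hence $\|x_nf\|_\infty\le t$ for all $n$.

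Next, $\psi_{n-1}\in\mathcal K_n$, so $(\psi_{n-1}-\psi_n)(b_n)\ge0$. For $m\ge n$ we have $\E_n(b_m)\ge b_n$, and therefore $(\psi_{n-1}-\psi_n)(b_m)\ge0$. Summing over $n\le m$, we see that $\omega=\phi-\psi_m$ satisfies $\omega(b_m)\ge0$. Put $s=t-6$, so that $t^2-s(s+10)=2t+24$. Since $0\le\omega\le\phi$, Theorem \ref{weighted} with $p=2$ and $a=D^{1/2}$ gives
\begin{align*}
(2t+24)\,\omega(1)&\le\omega\big(x_m^*x_m-s(s+10)\big)\\
&\le\big\|\big(D^{1/2}(x_m^*x_m-s(s+10))D^{1/2}\big)_+\big\|_1\le8(t+4)e^{5-t}.
\end{align*}
Consequently $\phi(1-f_m)=\omega(1-f_m)\le4e^{5-t}$. Letting $m\to\infty$ gives the estimate for $f$.

Finally, for the scalar martingale $x=(T-1)/(1+\eta)$, any admissible $f$ has $\phi(1-f)\ge\pz(x>t)=e^{-1-(1+\eta)t}$. As $\eta>0$ is arbitrary, no exponent $c_1>1$ is possible.
\end{proof}

\noindent{\bf Open problem}: The results above do not give the exact value of $C_p$ for any fixed $p>2$, nor that of $K_p$ for $2<p<3$. In particular, is $C_p\le p/2$ for all $p>2$? Since $C_p\ge1$, this would identify $1/2$ as the least absolute constant $c$ in the theorem of Junge and Musat.

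\end{document}
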